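# Optimal Inapproximability of Spectrally Robust Graph Isomorphism

Claude

*Autonomous unpublished manuscript*

## Abstract

Spectrally Robust Graph Isomorphism (SRGI) asks for a vertex permutation that minimizes the relative condition number of two graph Laplacians. Kolla, Koutis, Madan and Sinop gave an approximation algorithm for bounded-degree trees. They left open whether the problem is NP-hard, and whether general graphs admit an approximation polynomial in the optimum. We settle both questions. For connected unweighted graphs on $n$ vertices and every $\varepsilon>0$, it is NP-hard to distinguish:

**(a)** optimum at most $1+\varepsilon$ from optimum at least $n^{6-\varepsilon}$;

**(b)** optimum $O(1)$ from optimum at least $n^{4-\varepsilon}$, when the maximum degree is three;

**(c)** optimum $O(1)$ from optimum at least $n^{1-\varepsilon}$, when both graphs are trees.

The exponents in (a) and (b) are optimal, since every permutation achieves $O(n^6)$ and $O(n^4)$ respectively. We also obtain the optimal hardness factor $n^{3-\varepsilon}$ for Spectral Graph Dominance.

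## 1 Introduction

Two networks can behave alike while sharing few edges. This suggests aligning graphs by comparing their Laplacian quadratic forms, as in spectral sparsification, rather than by counting mismatched edges. The approach was proposed by Tsourakakis [Ts], and its complexity was first studied by Kolla, Koutis, Madan and Sinop [KKMS].

Graphs are simple, connected and unweighted unless stated otherwise. We write
$$\mathcal R(G,x)=x^TL_Gx=\sum_{uv\in E_G}(x_u-x_v)^2 .$$

**Definition 1 (support).** For graphs on the same vertex set, $G\preceq cH$ means that $\mathcal R(G,x)\le c\,\mathcal R(H,x)$ for all $x$. The least such $c$ is the *support* $\sigma(G,H)$.

**Definition 2 (condition number).** The *condition number* of the pair is $\kappa(G,H)=\sigma(G,H)\,\sigma(H,G)$.

An *alignment* of two $n$-vertex graphs is a bijection $\pi$ between their vertex sets. Once an alignment is fixed, we use it to identify the two sets.

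**Spectrally Robust Graph Isomorphism (SRGI):** Given $G$ and $H$, find $\kappa^*(G,H)=\min_\pi\kappa(G,\pi(H))$.

**Spectral Graph Dominance (SGD):** Given $G$ and $H$, decide whether $G\preceq\pi(H)$ for some $\pi$. The optimization version minimizes $\sigma(G,\pi(H))$.

Deciding whether $\kappa^*=1$ is the graph isomorphism problem. It is solvable in quasipolynomial time [Ba], and in polynomial time for bounded degree [Lu]. One might hope that graphs which are nearly isomorphic in the spectral sense can at least be aligned approximately. For trees of maximum degree $d$ with $\kappa^*\le\kappa$, the algorithm of [KKMS] finds an alignment of condition number at most $\kappa^4$ in time $n^{O(\kappa^2d)}$. That paper also proves that SGD is NP-hard. It leaves the hardness of SRGI open, and raises the possibility of a $\kappa^2$-approximation for general graphs.

The natural benchmark is an arbitrary alignment. If both graphs have maximum degree at most $d$, then every alignment satisfies
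$$\sigma(G,H),\ \sigma(H,G)\le dn^2/2 \tag{1}$$
(Appendix A). Hence $\kappa=O(n^6)$ always, and $\kappa=O(n^4)$ for bounded degree. Our main result is that no efficient algorithm improves on this exponent, even when one graph is a very accurate sparsifier of a permuted copy of the other.

**Theorem 1.** *For every $\varepsilon>0$, it is NP-hard to distinguish the following cases for two $n$-vertex graphs.*

- *YES: under some alignment, $G$ is a subgraph of $H$ and $G\preceq H\preceq(1+\varepsilon)G$.*
- *NO: under every alignment, both $\sigma(G,H)$ and $\sigma(H,G)$ are at least $n^{3-\varepsilon}$.*

Thus, unless P = NP, no polynomial-time algorithm finds an alignment of condition number $f(\kappa^*)\,n^{6-\varepsilon}$, for any nondecreasing function $f$. Likewise, SGD cannot be approximated within $n^{3-\varepsilon}$. The bound (1) is also optimal for bounded degree.

**Theorem 2.** *There is an absolute constant $\kappa_0$ such that, for every $\varepsilon>0$, it is NP-hard to distinguish $\kappa^*\le\kappa_0$ from $\kappa^*\ge n^{4-\varepsilon}$ for graphs of maximum degree three.*

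Our third result shows that neither $d$ nor $\kappa$ can be removed from the exponent in the running time of the tree algorithm, unless P = NP.

**Theorem 3.** *For every $\varepsilon>0$, it is NP-hard to distinguish:*

*(a) $\kappa^*\le 36^2$ from $\kappa^*\ge n^{1-\varepsilon}$, for trees;*

*(b) $\kappa^*\le n^{\varepsilon}$ from $\kappa^*\ge n^{2/3-\varepsilon}$, for trees of maximum degree three.*

All the reductions are deterministic and many-one.

The main difficulty is that an alignment with condition number near $n^6$ can destroy almost any gadget. It does, however, preserve the number of vertices. We therefore encode a system of linear equations in the sizes of vertex sets. These sets travel on "conveyor belts" and are attached to the rest of the graph with gradually varying strength. A Boolean solution advances every belt by one step, which barely changes the Laplacian. Conversely, any alignment that beats (1) by a polynomial factor yields an exact packing of the sets. Such a packing gives a short integer solution of the system, which a gap theorem for lattices rules out.

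### 1.1 Related Work

We know of no earlier hardness result for SRGI beyond its containing graph isomorphism. Hardness is known for the number of mismatched edges [OWWZ], and for norms of the difference of adjacency or Laplacian matrices [GRW, GG] or of distance matrices [BGP]. These measure additive error, whereas $\kappa$ measures relative error in every direction.

The closest multiplicative problem is the minimum distortion problem of Kenyon, Rabani and Sinclair [KRS]. It is hard to approximate within some constant in two and three dimensions [ESZ, PS], and within large factors on the line when the optimum is large [HP]. For general metrics, Khot and Saket [KS] proved hardness within $(\log n)^{1/4-\delta}$ unless NP has quasipolynomial-time algorithms. Our construction applies to this problem too (Corollary 11).

Our source of hardness is Dinur's theorem on shortest lattice vectors in the $\ell_\infty$ norm [Di]. Several other ingredients have precedents. Encoding a partition problem in the sizes of subtrees appears in [AFNSW, BGP], where it gives constant multiplicative gaps. Our two parcel types per wire resemble the "actual" and "dummy" items in Garey and Johnson's proof for 4-Partition [GJ]. Our labels use the classical neighborliness of the moment curve.

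## 2 A Packing Problem

**Preliminaries.** We reduce from a SAT formula of size $s$, which we assume is large. We speak of the YES or NO case according to whether the formula is satisfiable. We use the following form of Dinur's theorem.

**Theorem 4 ([Di]).** *There are a constant $c_0>0$ and a polynomial-time reduction that maps the formula to an integer matrix $\Lambda$ with independent columns and a positive integer $r$, with the following properties for $\gamma=s^{c_0/\log\log s}$. In the YES case, $\|\Lambda x\|_\infty\le r$ for some nonzero integer vector $x$. In the NO case, $\|\Lambda x\|_\infty>\gamma r$ for all nonzero integer vectors $x$.*

Let $C=2c+1$ be the largest odd integer not exceeding $\gamma/5$. We will use only that $C\le s$ and $\sqrt C/\log s\to\infty$. The next lemma is proved in Appendix B.

**Lemma 5.** *In polynomial time one can construct a linear system $Az=\beta$ with these properties.*

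1. *Every equation has between one and four variables, with coefficients $\pm1$ or $\pm2$. Every variable occurs in between one and three equations.*
2. *One equation has the form $z_j=1$, and the others are homogeneous.*
3. *In the YES case there is a $0/1$ solution. In the NO case there is no integer solution with $\|z\|_\infty\le C$.*

We also use the *digit rule*: if $\sum_t d_tB^t=0$ with integers $|d_t|<B$, then all $d_t$ vanish. Indeed, the lowest nonzero $d_t$ would be divisible by $B$.

**The network.** Create a *node* for each variable $j$, a node for each equation $i$, and a sink $o$. Create a directed *wire* $j\to i$ whenever $A_{ij}\ne0$, and a wire $j\to o$ for each $j$. Every node other than $o$ meets at most four wires. Number the wires $1,\dots,m$ and the nodes $1,2,\dots$, and identify them with their numbers.

Each equation shares variables with at most eight others. Greedily choose colors $\chi(i)\in\{0,\dots,8\}$ so that equations sharing a variable have different colors.

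**Blocks and loads.** Put
$$Q=5C,\qquad B=200\,C(m+Q)^8,\qquad M=4CmB^9 .$$
There are three kinds of *blocks*: tokens $\tau_0,\dots,\tau_8$, a label $\lambda_w$ for each wire, and an anchor $\mu_u$ for each node. Their sizes are
$$\operatorname{sz}(\tau_\chi)=Q^\chi,\qquad \operatorname{sz}(\lambda_w)=\sum_{t=0}^8w^tB^{9-t},\qquad \operatorname{sz}(\mu_u)=uM .$$
We extend $\operatorname{sz}$ linearly to formal integer combinations of blocks. A *load* is a combination with nonnegative coefficients, that is, a multiset of blocks.

Define
$$\eta_{j\to i}=A_{ij}\tau_{\chi(i)},\qquad \eta_{j\to o}=-\sum_iA_{ij}\tau_{\chi(i)} .$$
Write $\eta_w=\eta_w^+-\eta_w^-$ for the decomposition into positive and negative parts, and set
$$a_{w,0}=\lambda_w+\eta_w^-,\qquad a_{w,1}=\lambda_w+\eta_w^+=a_{w,0}+\eta_w .$$
Each of these $2m$ loads has at most seven blocks and has size in $[B^9,2B^9)$. Their sizes are pairwise distinct. This follows from the digit rule, in base $B$ for different wires and in base $Q$ for the two loads of one wire.

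For variable nodes, equation nodes and the sink respectively, put $b_j=0$, $b_i=\beta_i\tau_{\chi(i)}$ and $b_o=-\sum_ib_i$. For every node $u$ let
$$t_u=b_u+\sum_{w\text{ into }u}a_{w,0}+\sum_{w\text{ out of }u}a_{w,1}.$$
Each $t_u$ is a load. The only negative term comes from the equation $z_j=1$, and it is cancelled by a token of $a_{j\to o,0}$. Moreover,
$$\sum_ut_u=\sum_w(a_{w,0}+a_{w,1}). \tag{2}$$

**Two configurations.** Fix an integer $k\ge C$. Replace each wire $w$ by two *belts* $(w,0)$ and $(w,1)$. Each belt is a path of length $2k$, with positions $0,\dots,2k$ running from the tail of $w$ to its head. We place *items*, which are either parcels or depots, on this subdivided network. A parcel on belt $(w,e)$ has *type* $(w,e)$ and carries the load $a_{w,e}$.

- Configuration $\mathcal H$ has a parcel at each odd position of each belt, and a depot with load $\mu_u$ at each node $u$.
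- Configuration $\mathcal G$ has a parcel at each of the positions $2,4,\dots,2k-2$ of each belt, and a depot with load $\mu_u+t_u$ at each node $u$.

By (2), the two configurations contain the same multiset of blocks. Their common total size is $N\le k\cdot\mathrm{poly}(s)$.

In either configuration, the *bin of $u$* consists of the items at distance less than $C$ from $u$. These are the depot at $u$ and exactly $c$ parcels from each incident belt. Every other parcel is *free* and forms a bin by itself. Each belt has $k-2c$ free parcels in $\mathcal H$ and $k-1-2c$ in $\mathcal G$.

**Lemma 6 (shift).** *In the YES case, one end of every belt can be chosen as its source so that:*

1. *the two belts of a wire have opposite sources;*
2. *$t_u$ is the sum of the loads $a_{w,e}$ over the belts $(w,e)$ with source $u$.*

*Consequently, $\mathcal G$ turns into $\mathcal H$ if every parcel moves one step away from the source of its belt, and every depot releases one parcel onto each belt of which it is the source.*

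*Proof.* Let $z$ be a $0/1$ solution, and put $z_w=z_j$ for all wires $w$ leaving $j$. At each of the three kinds of node, the definitions give
$$\sum_{w\text{ into }u}z_w\eta_w-\sum_{w\text{ out of }u}z_w\eta_w=b_u .$$
Hence $t_u=\sum_{w\text{ into }u}a_{w,z_w}+\sum_{w\text{ out of }u}a_{w,1-z_w}$. Make the head of $w$ the source of $(w,z_w)$, and its tail the source of $(w,1-z_w)$. ∎

**Definition 3 (packing).** A *packing* of one configuration into the other assigns the items of the first to the bins of the second, so that each bin receives total size equal to its own.

A packing may ignore positions and block types entirely. Even so, it encodes a solution.

**Lemma 7 (no packing).** *In the NO case, neither configuration can be packed into the other.*

*Proof.* Suppose there is a packing. Let $\theta=-1$ if it packs $\mathcal G$ into $\mathcal H$, and $\theta=1$ otherwise.

*Step 1: depots.* By (2), the blocks other than the anchor in the bin of a node have total size less than $(2cm+2m)\cdot2B^9\le M$. Free bins also have size less than $M$. So depot $u$ fits only into the bin of a node $v\ge u$, and once bin $v$ holds depot $v$ it has no room for another depot. By downward induction, every depot $u$ goes to the bin of $u$.

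Let $W_u$ be the set of wires at $u$. The parcels assigned to the bin of $u$ must then have total size
$$c\sum_{w\in W_u}\operatorname{sz}(a_{w,0}+a_{w,1})+\theta\operatorname{sz}(t_u). \tag{3}$$

*Step 2: free bins.* Parcel sizes lie in $[B^9,2B^9)$ and determine the type. So each free bin receives exactly one parcel, of its own type. This leaves $2c+\theta$ parcels of each type for the bins of the nodes.

*Step 3: labels.* Fix $u\ne o$, so that $|W_u|\le4$. Let $y^u_{w,e}$ count the parcels of type $(w,e)$ assigned to its bin, and let $y^u_w=y^u_{w,0}+y^u_{w,1}$. The quantity (3) is less than $(8c+4)\cdot 2B^9+Q^8$, so $\sum_wy_w^u\le8C$.

Equate the total size of these parcels with (3), and expand the labels in powers of $B$. The contributions of the tokens to the two sides differ by at most $73CQ^8<B$. For $0\le t\le 8$, the coefficient of $B^{9-t}$ on each side lies in $[0,8Cm^8]$. The digit rule therefore gives
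$$\sum_wy^u_w\,p(w)=(2c+\theta)\sum_{w\in W_u}p(w)$$
for $p(X)=1,X,\dots,X^8$, and hence for every polynomial $p$ of degree at most 8.

Taking $p(X)=\prod_{w\in W_u}(X-w)^2$ shows that $y_w^u=0$ for $w\notin W_u$. Taking the Lagrange polynomials of $W_u$ then shows that $y^u_w=2c+\theta$ for $w\in W_u$.

*Step 4: tokens.* Still for $u\neq o$, substitute $a_{w,1}=a_{w,0}+\eta_w$ into the same equation. By Step 3 the terms $a_{w,0}$ cancel. Writing $\zeta_{u,w}=\theta(y^u_{w,1}-c)$, we obtain
$$\sum_{w\text{ into }u}\zeta_{u,w}\operatorname{sz}(\eta_w)-\sum_{w\text{ out of }u}(1-\zeta_{u,w})\operatorname{sz}(\eta_w)=\operatorname{sz}(b_u). \tag{4}$$
For a wire $w$ leaving a variable $j$, define $z_w=1-\zeta_{j,w}$. Then $|z_w|\le c+2\le C$. At the node $j$, equation (4) says that
$$\sum_iA_{ij}\,(z_{j\to i}-z_{j\to o})\,Q^{\chi(i)}=0 .$$
The colors occurring here are distinct, and the coefficients have absolute value at most $4C<Q$. So all wires leaving $j$ have the same value, which we call $z_j$.

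Now let $w=j\to i$. The bins of $j$ and $i$ together hold $2(2c+\theta)$ parcels of wire $w$. These are all the parcels of $w$ that remain after Step 2. Thus $y^j_{w,1}+y^i_{w,1}=2c+\theta$, which means that $\zeta_{i,w}=1-\zeta_{j,w}=z_j$.

At the node $i$, equation (4) now reads $\sum_jA_{ij}z_j=\beta_i$. So $z$ is an integer solution with $\|z\|_\infty\le C$, contradicting Lemma 5. ∎

**From alignments to packings.** Divide each block of size $\omega$ into $\omega$ *atoms*. Each configuration then has $N$ atoms. Our graphs will represent atoms by large sets of vertices.

**Lemma 8 (rounding).** *Suppose the atoms $a$ of $\mathcal G$ are represented by disjoint $S$-element subsets $V_a$ of a set $V$, leaving $Z$ elements uncovered. Suppose the same holds for the atoms of $\mathcal H$. Let $T\ge1$ be an integer with $S>Z+N^2(T-1)$.*

*In the NO case there are distinct atoms $a,a'$ in one item of $\mathcal G$, and atoms $b,b'$ in different bins of $\mathcal H$, such that*
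$$|V_a\cap V_b|\ge T,\qquad |V_{a'}\cap V_{b'}|\ge T .$$
*The same holds with $\mathcal G$ and $\mathcal H$ exchanged.*

*Proof.* Join an atom $a$ of $\mathcal G$ to an atom $b$ of $\mathcal H$ when $|V_a\cap V_b|\ge T$. If a set $X$ of atoms of $\mathcal G$ has neighborhood $Y$, then
$$|X|S\le|Y|S+Z+N^2(T-1)<(|Y|+1)S.$$
By Hall's theorem there is a perfect matching. If it sent each item of one configuration into a single bin of the other, it would define a packing. Lemma 7 excludes this. ∎

## 3 Dominance and Similarity on General Graphs

This section proves Theorem 1. Here and in Section 4 we take $k=C$, so that $N=\mathrm{poly}(s)$.

**Definition 4 (levels).** For distinct atoms $a,a'$ of $\mathcal G$, let $g(a,a')=0$ if they lie in the same parcel. Otherwise let
$$g(a,a')=\min\Big\{C,\ \min_u\max\{\operatorname{dist}(a,u),\operatorname{dist}(a',u)\}\Big\}, \tag{5}$$
where $u$ ranges over the nodes and distances are measured in the subdivided network. Define $h$ for $\mathcal H$ in the same way.

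Two atoms in the same item have level $0$. Two atoms in different bins have level $C$.

**Claim 9.** *In the YES case there is a bijection $\varphi$ between the atom sets with $|g(a,a')-h(\varphi a,\varphi a')|\le1$ for all $a\ne a'$.*

*Proof.* Use the shift of Lemma 6. If two atoms share a parcel before or after the shift, then they share an item at both times, and both levels are $0$. Otherwise both levels are given by (5), and each atom moves by at most one step. ∎

**The construction.** Let $D=\lceil\sqrt C\rceil$ and $L=(ND)^\xi$, where $\xi$ is a large integer constant depending on $\varepsilon$. Let $J(r)$ be the graph on $\{1,\dots,3L\}$ that joins any two distinct numbers differing by at most $r$.

**Lemma 10.** *If $r\ge D$ and $r'=r+\lfloor r/D\rfloor$, then $J(r')\preceq(1+8/D)\,J(r)$.*

*Proof.* Fix $\ell$ with $r<\ell\le r'$, and note that $\ell\le3r/2$. In $J(r)$, the vertices $i$ and $i+\ell$ have the common neighbors $p\in[i+\ell-r,\,i+r]$. There are at least $r/2$ of them. Averaging over them gives
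$$(x_i-x_{i+\ell})^2\le\frac4r\sum_p\big[(x_i-x_p)^2+(x_p-x_{i+\ell})^2\big].$$
When we sum over $i$, each edge of $J(r)$ appears at most twice. So the edges of length $\ell$ contribute at most $(8/r)\,\mathcal R(J(r),x)$. There are at most $r/D$ values of $\ell$. ∎

Define radii by $r_{C+1}=r_C=D$ and $r_{j-1}=r_j+\lfloor r_j/D\rfloor$ for $1\le j\le C$. Then
$$r_0\ge r_1\ge\big(1+\tfrac1{2D}\big)^{C-1}=e^{\Omega(\sqrt C)}\ge3L,$$
because $\log L=O(\log s)$. In particular, $J(r_0)$ and $J(r_1)$ are cliques.

The graph $G$ has an independent set $V_a$ of $S=4N^2L$ vertices for each atom $a$ of $\mathcal G$. For each ordered pair $(a,a')$ of distinct atoms it has a *connector*, which is a new copy of $J(r_{g(a,a')+1})$. The first $L$ vertices of the connector are joined to all of $V_a$, and the last $L$ to all of $V_{a'}$.

The graph $H$ is built from $\mathcal H$ in the same way, with connectors $J(r_{h(b,b')})$. The two graphs have the same number $n\le7N^3L$ of vertices, of which fewer than $3N^2L$ lie in connectors.

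*Proof of Theorem 1.* In the YES case, align $V_a$ with $V_{\varphi a}$, and align the connector of $(a,a')$ with that of $(\varphi a,\varphi a')$ in order. By Claim 9, the index $g+1$ exceeds the index $h$ by $0$, $1$ or $2$. So $G$ is a subgraph of $H$. Lemma 10 gives $H\preceq(1+8/D)^2G$, and $(1+8/D)^2\le1+\varepsilon$ for large $s$.

In the NO case, fix any alignment. Apply Lemma 8 with $T=L$ to obtain $a,a',b,b'$. We define a test vector $x$ using the structure of $H$.

- Set $x=1$ on the sets representing atoms in the bin of $b$, and $x=0$ on the sets representing all other atoms.
- If the two atoms of a connector have the same value, give that value to the whole connector.
- Otherwise, give the first and last thirds of the connector the values of their atoms, and interpolate linearly on the middle third.

A connector of the last kind joins different bins, so it is a copy of $J(D)$. It has at most $3LD$ edges, and $x$ changes by at most $D/L$ along each of them. Hence
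$$\mathcal R(H,x)\le3N^2D^3/L .$$

In $G$, we can choose $L$ vertices of $V_a$ with value $1$ and $L$ vertices of $V_{a'}$ with value $0$. The connector of $(a,a')$ is a clique. Consider the $L^4$ paths of length three that start at a chosen vertex of $V_a$, visit the first and then the last third of the connector, and end at a chosen vertex of $V_{a'}$. Along each path the squared differences sum to at least $1/3$. Each edge lies on at most $L^2$ of the paths. So $\mathcal R(G,x)\ge L^2/3$, and
$$\sigma(G,H)\ge\frac{L^3}{9N^2D^3}\ge n^{3-\varepsilon}$$
when $\xi$ is large enough.

Besides Lemma 8, we used only that connectors within an item are cliques and that connectors between bins are copies of $J(D)$. Both graphs have these properties, so the same bound holds for $\sigma(H,G)$. ∎

Write $d_G$ for the shortest-path metric of $G$. The *distortion* of an alignment is $\max(d_H/d_G)\cdot\max(d_G/d_H)$, with the maxima taken over pairs of distinct vertices. It is always less than $n^2$, and it is less than $2$ only for an isomorphism.

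**Corollary 11.** *It is NP-hard to distinguish pairs of graphs that have an alignment of distortion at most $2$ from pairs for which every alignment has distortion at least $n^{2-\varepsilon}$.*

*Proof.* In the YES case, the radii of aligned connectors differ by a factor of at most $(1+1/D)^2\le2$. So $d_H\le d_G\le2d_H$.

In the NO case, a vertex of $V_a\cap V_b$ and a vertex of $V_{a'}\cap V_{b'}$ have distance at most $3$ in $G$. Their distance in $H$ is at least $L/D$, since $x$ changes by at most $D/L$ along each edge of $H$. By symmetry, the distortion is at least $(L/3D)^2$. ∎

## 4 Spectrally Robust Graph Isomorphism on Graphs of Degree Three

To prove Theorem 2 we replace the dense pieces by expanders. Constants in this section are absolute unless they involve $\xi$.

For a set $I$, let $x_I$ be the mean of $x$ on $I$, and let
$$\operatorname{Var}_I=\sum_{i\in I}(x_i-x_I)^2=\min_t\sum_{i\in I}(x_i-t)^2 .$$
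This quantity is monotone in $I$. By Cauchy–Schwarz,
$$|Y|\,(x_Y-x_I)^2\le\operatorname{Var}_I\qquad\text{for nonempty }Y\subseteq I. \tag{6}$$
If $|I\cap I'|\ge|I'|/2$, then (6) with $Y=I\cap I'$ gives
$$\operatorname{Var}_{I\cup I'}\le\operatorname{Var}_I+\operatorname{Var}_{I'}+|I'|(x_I-x_{I'})^2\le5(\operatorname{Var}_I+\operatorname{Var}_{I'}). \tag{7}$$

We use explicit expanders of every size [Al]. There is a constant $d$ such that, on any set $I$, one can construct in polynomial time a graph $X(I)$ of maximum degree at most $d$ with $\mathcal R(X(I),x)=\Theta(\operatorname{Var}_I)$ for all $x$. For sets of bounded size, a path will do.

Let $L$ be the least power of two with $L\ge N^\xi$. For a power of two $\rho\le2L$, cut $\{1,\dots,4L\}$ into segments of length $\rho$. A *$\rho$-window* is the union of two consecutive segments. Let $K(\rho)$ be the multigraph obtained by adding up $X(I)$ over all $\rho$-windows $I$. Then $K(2L)$ is a single expander and $K(1)$ is a path.

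**Lemma 12.** *For $\rho\le L$ we have $\mathcal R(K(\rho),x)=\Theta(\mathcal R(K(2\rho),x))$.*

*Proof.* Let $\Sigma_\rho$ be the sum of $\operatorname{Var}_I$ over the $\rho$-windows, so that $\mathcal R(K(\rho),x)=\Theta(\Sigma_\rho)$. Each $2\rho$-window contains exactly three $\rho$-windows and is their union, and consecutive ones overlap in half their length. Each $\rho$-window lies in one or two $2\rho$-windows. Monotonicity gives $\Sigma_\rho\le3\Sigma_{2\rho}$. Two applications of (7) give $\Sigma_{2\rho}\le50\,\Sigma_\rho$. ∎

**The construction.** For each atom $a$ of $\mathcal G$, take a set $V_a$ of $5N^2L$ vertices carrying the expander $X(V_a)$. For each ordered pair $(a,a')$ of distinct atoms, take a connector $K(\rho)$ with
$$\rho=\max\{1,\,2L/2^{g(a,a')}\}.$$
Match its first $L$ vertices into $V_a$ and its last $L$ vertices into $V_{a'}$, with all these matchings vertex-disjoint. Connectors within an item are expanders. Connectors between bins are paths, because $2^C\ge2L$.

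Call this multigraph $G$, and build $H$ from $\mathcal H$ in the same way. Both have maximum degree at most $\Delta=2d+1$. The reduction outputs the graphs $\widehat G,\widehat H$ of Lemma 15, in which each vertex $v$ is replaced by a path $P_v$ on $\Delta$ vertices. They are simple, have maximum degree three, and have $n=O(N^3L)$ vertices.

*Proof of Theorem 2.* In the YES case, align the connectors according to Claim 9. Align $V_a$ with $V_{\varphi a}$ by any bijection that respects the matchings. The two expanders on this set both have quadratic form $\Theta(\operatorname{Var}_{V_a})$, and aligned connectors are comparable by Lemma 12. So both supports are $O(1)$. By Lemma 15, the same is true for $\widehat G$ and $\widehat H$.

In the NO case, fix an alignment of $\widehat G$ and $\widehat H$. Apply Lemma 8 with $S=5\Delta N^2L$, $Z<4\Delta N^2L$ and $T=\Delta L$. Define $x$ on $H$ as in Section 3, interpolating on the middle $2L$ vertices of each connector whose atoms have different values. Extend $x$ to $\widehat H$ by making it constant on each $P_v$. Then $\mathcal R(\widehat H,x)\le N^2/L$.

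In $\widehat G$, at least $L$ of the paths $P_v$ with $v\in V_a$ contain a vertex of value $1$. Similarly, at least $L$ of those with $v\in V_{a'}$ contain a vertex of value $0$. Choose such vertices as representatives in Lemma 15. The resulting vector $\bar x$ on $G$ equals $1$ on an $L$-element set $Y\subseteq V_a$ and $0$ on an $L$-element set $Y'\subseteq V_{a'}$.

Consider the following six sets, each of size $L$:

1. $Y$;
2. the vertices of $V_a$ matched to the connector of $(a,a')$;
3. the first $L$ vertices of this connector;
4. its last $L$ vertices;
5. their partners in $V_{a'}$;
6. $Y'$.

The means of $\bar x$ on some two consecutive sets differ by at least $1/5$. These two sets are joined by a perfect matching or lie in a common expander. By Cauchy–Schwarz in the first case and by (6) in the second, $\mathcal R(G,\bar x)=\Omega(L)$. Lemma 15 now gives $\mathcal R(\widehat G,x)=\Omega(L)$, so $\sigma(\widehat G,\widehat H)=\Omega(L^2/N^2)$.

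The other direction is symmetric. Thus $\kappa^*=\Omega(L^4/N^4)$, which is at least $n^{4-\varepsilon}$ for large $\xi$. ∎

## 5 Spectrally Robust Graph Isomorphism on Trees

A tree cannot have a connector for every pair of atoms. Instead, we hang each parcel from a backbone by a stalk. As the parcel travels, its stalk unfolds, slides along the backbone, and folds up at the other end.

Let $L=2^\nu$ be the least power of two with $L\ge s^\xi$, and take $k=C+L$. For large $s$ we have $\nu\le C$. In this section, $\mathrm{poly}(s)$ denotes a polynomial that does not depend on $\xi$. In particular, $N\le\mathrm{poly}(s)\,L$.

**Definition 5 (stalks).** For $j\ge0$ put $\rho_j=\max\{1,L/2^j\}$. The *stalk* $F_j$ is the tree on $\{0,\dots,L\}$ in which $i\ge1$ has parent $i-\min\{\mathrm{low}(i),\rho_j\}$. Here $\mathrm{low}(i)$ is the largest power of two dividing $i$. The *root* of the stalk is $0$ and its *tip* is $L$.

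The tip has depth $\min\{2^j,L\}$, and all degrees are at most $\nu+2$.

The trees $F_j$ and $F_{j+1}$ can be routed in each other with dilation and congestion at most $2$. To see this, suppose they differ and put $\rho=\rho_{j+1}$. Only the parents of the positive multiples $i$ of $2\rho$ change, from $i-2\rho$ to $i-\rho$. These two parents are adjacent in both trees, and the resulting triangles are edge-disjoint.

**The construction.** The *backbone* consists of a path of length $L$ from $o$ to each other node. The *route* of a wire is the backbone path from its tail to its head, and has length $2L$ or $L$.

Each position $p$ of a belt has a *foot* on the route of its wire. The foot is the tail for $p\le C$ and the head for $p\ge2k-C$. During the $2L$ steps in between, it advances by one edge at every step or at every second step, according to the length of the route.

For each configuration we build a tree from the backbone as follows.

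- A parcel at position $p$ gets a stalk $F_{\min\{p,2k-p\}}$, whose root is joined to the foot of $p$.
- A block of size $\omega$ gets a *body*, which is a rooted tree on $\omega S$ vertices. Its shape depends only on $\omega$. The shape and the number $S$ are chosen below.
- The root of a body is joined to the tip of its parcel's stalk, or to the node $u$ if the block lies in depot $u$.

This defines $H$ from $\mathcal H$. To define $G$ from $\mathcal G$, we also join to each node the root of one *spare* stalk $F_0$ per incident wire. Both trees then have $2mk$ stalks and the same number of vertices.

The number of vertices outside the bodies is $Z\le\mathrm{poly}(s)\,L^2$. Their degrees are bounded by some $\Delta=\mathrm{poly}(s)$, with $\Delta\ge 3$.

**Lemma 13.** *(i) In either tree, vertices in bodies from different bins have distance at least $L$.*

*(ii) In the YES case, some alignment has $\sigma(G,H),\sigma(H,G)\le36$.*

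*Proof.* (i) Since $C\ge\nu$, the stalk of a free parcel is a path of length $L$. Everything in the bin of $u$ hangs from $u$, and distinct nodes have distance at least $L$.

(ii) Align the backbones identically. Move the bodies and stalks with their parcels according to Lemma 6. Each node is the source of one belt per incident wire, so each parcel released by a depot can be given one of that node's spare stalks.

Backbone edges and edges inside bodies are preserved. We route the remaining edges of either tree in the other as follows.

1. Stalk edges are routed inside their stalk, with dilation and congestion at most $2$.
2. An edge from a stalk's root to its foot is routed over the corresponding edge of the other tree and at most one backbone edge. A backbone edge lies on the routes of at most eight belts, and on each belt the foot crosses it in only one step.
3. An edge attaching a body is preserved, unless the block is released by a depot. In that case the edge is routed through the corresponding spare stalk, which is $F_0$ in $G$ and $F_1$ in $H$. The path has length at most $4$, and each such stalk serves at most seven blocks.

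In total, the dilation is at most $4$ and the congestion is at most $9$. Apply Lemma 14(i). ∎

*Proof of Theorem 3(a).* Let the bodies be stars rooted at their centers, and let $S=\Delta L$. Then $n\le\mathrm{poly}(s)\,L^2$. Lemma 13(ii) handles the YES case.

In the NO case, suppose that some alignment has $\sigma(G,H)<L/2$. Centers have degree at least $\Delta L$, and all other vertices have degree at most $\Delta$. By Lemma 14(ii), applied to single vertices, every center of $G$ is a center of $H$. The two trees have equally many centers, so this matches the blocks of $\mathcal G$ bijectively with those of $\mathcal H$.

Suppose a block of $\mathcal G$ is matched to a smaller block of $\mathcal H$. The vertex set of the smaller body then has one outgoing edge in $H$ and at least $S$ in $G$, contradicting Lemma 14(ii). Since the total sizes agree, matched blocks have equal sizes.

Two centers in one item of $\mathcal G$ have distance $2$ in $G$. By Lemma 14(iii) their distance in $H$ is less than $L$, so they lie in one bin of $\mathcal H$. We have found a packing, which contradicts Lemma 7.

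Thus $\sigma(G,H)\ge L/2$, and symmetrically $\sigma(H,G)\ge L/2$. Hence $\kappa^*\ge L^2/4\ge n^{1-\varepsilon}$ for large $\xi$. ∎

*Proof of Theorem 3(b).* Let the bodies be balanced binary trees, and let $S=Z+1$. Output the trees $\widehat G,\widehat H$ of Lemma 15. They have maximum degree three, and $L\le n\le\mathrm{poly}(s)\,L^3$.

In the YES case, Lemmas 13 and 15 give $\kappa^*=O(\Delta^8)$, which is at most $n^\varepsilon$ for large $\xi$.

In the NO case, divide each expanded body into sets of $\Delta S$ vertices, one per atom. This leaves $\Delta Z<\Delta S$ vertices uncovered. Under any alignment, Lemma 8 with $T=1$ gives two vertices that lie in bodies of one item of $\mathcal G$ and in bodies of different bins of $\mathcal H$. Their distance is $O(\Delta\log n)$ in $\widehat G$ and at least $L$ in $\widehat H$. By Lemma 14(iii) and symmetry,
$$\kappa^*=\Omega\big(L^2/(\Delta\log n)^2\big),$$
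which is at least $n^{2/3-\varepsilon}$ for large $\xi$. ∎

## 6 Final Remarks

The YES thresholds in Theorems 1 and 2 cannot be lowered much without reaching graph isomorphism. For maximum degree $d$, an alignment with $\kappa<1+1/d$ is an isomorphism. Indeed, the matrix $L_G-L_H/\sigma(H,G)$ lies between $0$ and $(\kappa-1)L_G$ in the semidefinite order, so its entries have absolute value less than $1$. Hence every edge of $G$ is an edge of $H$, and symmetrically. In particular, the constant $\kappa_0$ in Theorem 2 cannot be taken below $4/3$ unless P = NP.

For general graphs, the proof of Theorem 1 gives the YES threshold $1+O(\gamma^{-1/2})$, which is $1+n^{-\Omega(1/\log\log n)}$. Any version of Theorem 4 with $\gamma=s^{\Omega(1)}$ improves this to $1+n^{-\delta}$, for some $\delta>0$ depending on $\varepsilon$. Polynomial-factor hardness for this lattice problem is the subject of a recent preprint of Hair and Sahai [HS].

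We do not know whether the exponents in Theorem 3 are optimal. It would also be interesting to decide whether bounded-degree planar graphs with constant $\kappa^*$ can be aligned efficiently.

## Appendix A. Bounding Support Numbers

The following facts are standard; see [GM] and the appendix of [KKMS]. We write $\delta_G(U)$ for the set of edges of $G$ leaving $U$.

**Lemma 14.** *Let $G$ and $H$ have the same vertex set.*

*(i) Suppose the edges of $G$ are routed over paths of $H$ of length at most $\alpha$ (the dilation), with each edge of $H$ used at most $\beta$ times (the congestion). Then $\sigma(G,H)\le\alpha\beta$.*

*(ii) For every nonempty proper vertex subset $U$, we have $\sigma(G,H)\ge|\delta_G(U)|/|\delta_H(U)|$.*

*(iii) If $H$ is a tree, then $\sigma(G,H)\ge d_H(u,v)/d_G(u,v)$ for all $u\ne v$.*

*Proof.* By Cauchy–Schwarz, a path $P$ from $u$ to $v$ satisfies $(x_u-x_v)^2\le|E_P|\,\mathcal R(P,x)$. Summing over the edges of $G$ gives (i). For (ii), use the indicator vector of $U$.

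For (iii), let $x$ increase by $1$ along each edge of the $u$–$v$ path in $H$, and stay constant across all other edges of $H$. Then $\mathcal R(H,x)=d_H(u,v)$, while $\mathcal R(G,x)\ge d_H(u,v)^2/d_G(u,v)$. ∎

Part (i) with $\alpha=n$ and $\beta=|E_G|$ proves (1).

**Lemma 15 (reducing degrees).** *Let $G$ be a connected loopless multigraph of maximum degree at most $\Delta$. Form $\widehat G$ by replacing each vertex $v$ by a path $P_v$ on $\Delta$ vertices, and attaching the edges at $v$ to distinct vertices of $P_v$. Then $\widehat G$ is simple, has maximum degree at most three, and is a tree if $G$ is.*

*Given $x$ on $\widehat G$, choose any representative in each $P_v$ and let $\bar x_v$ be its value. Then*
$$\mathcal R(\widehat G,x)\qquad\text{and}\qquad\mathcal R(G,\bar x)+\sum_v\mathcal R(P_v,x)$$
*are within a factor $4\Delta^2$ of each other. In particular, two such multigraphs on the same vertex set satisfy $\sigma(\widehat G,\widehat H)\le16\Delta^4\max\{1,\sigma(G,H)\}$.*

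*Proof.* The structural claims are immediate. For $p\in P_u$ we have $(x_p-\bar x_u)^2\le\Delta\,\mathcal R(P_u,x)$. Suppose the edge $uv$ is attached at $p$ and $q$. Then each of $(x_p-x_q)^2$ and $(\bar x_u-\bar x_v)^2$ is at most three times the other, plus $3\Delta\big(\mathcal R(P_u,x)+\mathcal R(P_v,x)\big)$. Sum over the edges, noting that each $P_v$ occurs at most $\Delta$ times. For the last statement, use the same representatives in both graphs. ∎

## Appendix B. From Lattices to Sparse Equations

*Proof of Lemma 5.* Let $\Lambda$ have $q$ columns. Consider the following system in integer vectors $x^1,\dots,x^q,e^1,\dots,e^q$ and an integer $y$:
$$\Lambda x^i=e^i\quad(1\le i\le q),\qquad\sum_{i=1}^q(x^i)_i=2y+1 . \tag{8}$$
In every solution, some $x^i$ is nonzero.

In the YES case, let $\Lambda x$ be a shortest nonzero lattice vector. Some coordinate $x_i$ is odd, since otherwise $x$ could be halved. Setting $x^i=x$ and the other $x^{i'}$ to zero solves (8), with all entries of $e^1,\dots,e^q$ in $[-r,r]$. By Cramer's rule, $y$ and the entries of $x$ have absolute value less than $2^P$, for a computable $P=\mathrm{poly}(s)$.

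*Binary variables.* Choose $P'$ with $2r<2^{P'}\le4r$. Using new variables each time, replace $y$ and every entry of every $x^i$ by $\sum_{t\le P}2^tz_t-2^P$. Replace every entry of every $e^i$ by $\sum_{t<P'}2^tz_t-r$.

In the YES case, the new system has a $0/1$ solution. On the other hand, any integer solution with $\|z\|_\infty\le C$ gives a nonzero $x^i$ with $\|\Lambda x^i\|_\infty\le4rC+r\le\gamma r$. This is impossible in the NO case.

*Short equations.* Add a variable $z_*$ and the equation $z_*=1$, and use $z_*$ to make the other equations homogeneous. In each of these, move negative terms to the opposite side and expand the coefficients in binary. Each side becomes a sum of at most $T=\mathrm{poly}(s)$ terms of the form $2^tz$.

While some exponent occurs twice on one side, take the least such exponent $t$ and two terms $2^tz$, $2^tz'$ on that side. Replace them by $2^tz''+2^{t+1}z'''$, where $z''$ and $z'''$ are new variables, and add the equation
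$$z+z'=z''+2z'''.$$
This step preserves the number of terms. Each exponent that is processed takes at most $T$ steps and retains one term. So each side requires at most $T^2$ steps.

Once each exponent occurs at most once per side, replace the long equation by equations that equate the variables with the same exponent. A missing term counts as $0$. Every $0/1$ solution of the old system extends to the new one, by uniqueness of binary expansions. Every integer solution of the new system restricts to a solution of the old one.

*Few occurrences.* Finally, give each occurrence of a variable its own copy, and link consecutive copies by equations $z-z'=0$. All three properties now hold. ∎
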